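\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\mdef}[1]{\textit{\textbf{#1}}}
\newcommand{\ls}{\lesssim}
\newcommand{\lr}{\preceq}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}{Example}[section]

\begin{document}

\title[Ratio-Dominance of Sums of Convolutions]
{A Short Proof of Ratio-Dominance for Sums of Convolutions, with
Applications to Genus Distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gross, Mansour, Tucker, and Wang proved that two \textit{lexicographic}
conditions force one sum of convolutions to be \textit{ratio-dominant}
over another, and they deduced that certain chains of graphs have
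log-concave genus distributions. We give a short proof of their theorem.
Ratio-dominance of $Q$ over $P$ means that $Q$ lies between $P$ and its
shift in the likelihood ratio order. In the theorem, these three sequences
are combinations of the members of a single increasing chain, and the
lexicographic conditions say that their lists of coefficients are in the
same order. A one-line identity finishes the proof. The same identity gives
the two theorems of those authors on \textit{synchronicity} of convolutions.
We include a self-contained derivation of the application to graphs.
\end{abstract}

\maketitle
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Convolution preserves log-concavity, but addition does not. The main theorem
of Gross, Mansour, Tucker, and Wang \cite[Theorem~2.15]{GMTW} gives
conditions under which the two operations can be combined. Its conclusion
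is a ratio-dominance relation
\[
\sum_{i=1}^n W_i*A_i\;\ls\;\sum_{i=1}^n W_i*B_i,
\]
which makes both sides, and their sum, log-concave. Our purpose is to give
a simple proof of this theorem, which appears below as
Theorem~\ref{thm:main}. No result of \cite{GMTW} is assumed. Statement
numbers in \cite{GMTW}, and our comments on its text, refer to the arXiv
version of July 2014.

\subsection{Historical background}

Gross, Robbins, and Tucker \cite{GRT} conjectured in 1989 that all genus
distributions are log-concave. The theory in \cite{GMTW} was built to treat
cases of that conjecture without appeal to real-rootedness. Mohar \cite{Mo}
disproved the general conjecture in 2024, which adds to the interest of
sufficient conditions that are easy to understand. On the side of sequences,
Hu, Wang, Zhao, and Zhao \cite{HWZZ} continued the theory by finding a
weakening of synchronicity that convolution still preserves.

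\subsection{Log-concave sequences and the likelihood ratio order}

The proof in \cite{GMTW} expands each of two inequalities as a fourfold sum.
It determines the signs of the diagonal and off-diagonal parts separately,
and then converts the resulting system of sufficient conditions, in several
steps, into the lexicographic hypotheses. We instead place all the shifts of
all the $W_i$ in one chain for the \emph{likelihood ratio order}. The
lexicographic order is the order of that chain. The hypotheses can therefore
be used as they stand, and both the case distinction and the conversion
disappear.

Our two tools are classical, and we prove both. The first is the
transitivity of the likelihood ratio order; see Shaked and Shanthikumar
\cite[Section~1.C]{SS}, and D\"umbgen and M\"osching \cite{DM}, who handle
zeros as we do. The second is the preservation of this order under mixtures
\cite[Section~1.C]{SS}. It is the order-two case of the Cauchy--Binet formula
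(see Karlin \cite{Ka}), which also underlies the pairing of terms in
\cite{GMTW} and the usual proof that convolution preserves log-concavity
\cite[Proposition~2]{St}. What we contribute is the reduction of the theorem
to these two facts. Versions of the chain and of the shift symmetry, phrased
through ratios of successive terms, are already in
\cite[Theorem~2.7 and Proposition~2.19]{GMTW}.

The closest work in spirit is that of Athanasiadis and Wagner
\cite[Theorem~4.3 and Example~4.4(c)]{AW}. They interleave Toeplitz matrices
to prove an analogous theorem about interlacing of sums of products. Their
hypothesis is that minors of every order are nonnegative, which for
polynomials forces real-rootedness, and they leave bounded order to future
work. Our argument can be read as an order-two counterpart of theirs.

\subsection{Outline of this paper}

The proof of the main theorem runs from the start of \S\ref{sec:seq} to
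\S\ref{sec:lex}, where we also obtain the synchronicity theorems
\cite[Theorems~2.4 and~2.8]{GMTW}. In \S\ref{sec:zero}, which that proof does
not use, we show why our conventions on zero terms are needed.
In \S\ref{sec:genus} we deduce the results on chains of graphs, after
restoring a term that is missing from each of two recursions in \cite{GMTW}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Chains of Log-Concave Sequences}\label{sec:seq}

A \mdef{sequence} $A=(a_k)$ has nonnegative terms, finitely many of them
positive, and $a_k=0$ for $k<0$. It is \mdef{log-concave} if
$a_{k-1}a_{k+1}\le a_k^2$ for all $k$. An \mdef{internal zero} is a zero term
that has a positive term somewhere on each side.

\smallskip
\noindent\textbf{Notation.}
We identify $A$ with the polynomial $\sum_k a_kx^k$. The convolution $A*B$ is
then the product $AB$, and the shifted sequence $(a_{k-1})$ is $xA$.

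\smallskip
A list of fractions $b_p/a_p$, indexed by a totally ordered set, is
\mdef{non-decreasing} if
\[
a_pb_q-a_qb_p\ge0\qquad\text{whenever $p<q$}.
\]
Equivalently, once the entries $0/0$ are deleted, the values are
non-decreasing in $[0,\infty]$. We write $A\lr B$ if $b_k/a_k$ is
non-decreasing. This is the \mdef{likelihood ratio order}. It is reflexive,
and $A\lr B$ implies $xA\lr xB$. Since the defining inequalities are
bilinear, we may take nonnegative linear combinations on either side of $\lr$
while the other side stays fixed.

\begin{lemma}\label{lem:trans}
If $A\lr B\lr C$ and $B\ne0$, then $A\lr C$.
\end{lemma}

\begin{proof}
Let $k<l$. To prove $a_lc_k\le a_kc_l$, we may assume $a_lc_k>0$. Choose $m$
with $b_m>0$. If $m<l$, then $a_mb_l\ge a_lb_m>0$; if $m>k$, then
$b_kc_m\ge b_mc_k>0$. So one of $b_k,b_l$ is positive, and taking its index
as $m$ shows that the other is too. Now multiply $a_l/b_l\le a_k/b_k$ by
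$c_k/b_k\le c_l/b_l$.
\end{proof}

\begin{lemma}\label{lem:mix}
Suppose that $V_p\lr V_q$ whenever $p<q$. Let $a_p,b_p\ge0$, with finitely
many nonzero, and let $b_p/a_p$ be non-decreasing. Then
$\sum_p a_pV_p\lr\sum_p b_pV_p$.
\end{lemma}

\begin{proof}
Fix $k<l$. The form $[U,V]=u_kv_l-u_lv_k$ is bilinear and alternating, so
\[
\Bigl[\,\sum_p a_pV_p,\ \sum_q b_qV_q\Bigr]
=\sum_{p<q}(a_pb_q-a_qb_p)\,[V_p,V_q]\;\ge\;0.\qedhere
\]
\end{proof}

\subsection{The synchronicity and ratio-dominance relations}

Let $A$ and $B$ be sequences such that none of $A$, $B$, $A+B$ has an internal
zero. Following \cite{GMTW}, we call them \mdef{synchronized}, and write
$A\sim B$, if
\begin{equation}\label{eq:sync}
u_{k+1}v_{k-1}\le u_kv_k\qquad\text{for all $k$ and all $U,V\in\{A,B\}$}.
\end{equation}
The cases $U=V$ say that $A$ and $B$ are log-concave. If also
$a_{k+1}b_k\le a_kb_{k+1}$ for all $k$, then $B$ is \mdef{ratio-dominant}
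over $A$, written $A\ls B$. The absence of internal zeros is part of both
relations, in conclusions as well as in hypotheses.

\begin{lemma}\label{lem:dict}
Let $A$ and $B$ be sequences.
\begin{itemize}
\item[(i)] $A\sim B$ if and only if $U\lr xV$ for all $U,V\in\{A,B\}$.
In that case $A+B$ is log-concave.
\item[(ii)] For nonzero $A$ and $B$, we have $A\ls B$ if and only if
$A\lr B\lr xA$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The relation $U\lr xV$ says that $u_lv_{k-1}\le u_kv_{l-1}$ for $k<l$,
and \eqref{eq:sync} is the case $l=k+1$. Suppose that $A\sim B$ and
$u_lv_{k-1}>0$. None of the fractions $v_{m-1}/u_m$ with $k\le m\le l$ is
$0/0$: otherwise $v_m=0$ too, as $V$ has no internal zero, and $U+V$ has an
internal zero at $m$. Hence the comparisons \eqref{eq:sync} of consecutive
fractions combine to give $u_lv_{k-1}\le u_kv_{l-1}$.

Conversely, the four relations give \eqref{eq:sync}, and by bilinearity they
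give $C\lr xC$ for $C=A$, $B$, and $A+B$. The inequalities
$c_lc_{k-1}\le c_kc_{l-1}$ make $C$ log-concave, and they rule out a first
internal zero $c_k$.

(ii) If $A\ls B$, then $B\lr xA$ by (i). Also $A\lr B$, because the fractions
$b_k/a_k$ other than $0/0$ occupy consecutive positions. Conversely,
Lemma~\ref{lem:trans}, applied to $A\lr B\lr xA\lr xB$, gives the four
relations in (i), and $A\lr B$ gives the remaining inequality.
\end{proof}

In particular, a sequence $C$ is log-concave without internal zeros if and
only if $C\lr xC$.

\subsection{Lexicographic functions and the main theorem}\label{sec:lex}

For $1\le i\le n$, let $A_i=(a_{i,t})_t$, $B_i=(b_{i,t})_t$, and $W_i$ be
sequences. Order the pairs $(i,t)$ first by $t$ and then by $i$. An array of
fractions indexed by these pairs is \mdef{lexicographic} if it is
non-decreasing in this order.

\begin{thm}[{Gross, Mansour, Tucker, and Wang \cite[Theorem~2.15]{GMTW}}]
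\label{thm:main}
Suppose that $W_i\ls W_j$ for all $i\le j$, and that $b_{i,t}/a_{i,t}$ and
$a_{i,t-1}/b_{i,t}$ are lexicographic. If the sums
\[
P=\sum_{i=1}^nW_iA_i\qquad\text{and}\qquad Q=\sum_{i=1}^nW_iB_i
\]
are nonzero, then $P\ls Q$.
\end{thm}

\begin{proof}
Discard every index $i$ with $W_i=0$. Lemma~\ref{lem:dict}(ii) gives the chain
\[
W_1\lr\cdots\lr W_n\lr xW_1\lr\cdots\lr xW_n\lr x^2W_1\lr\cdots,
\]
and by Lemma~\ref{lem:trans} each member is $\lr$ every later one. We have
\[
P=\sum_{i,t}a_{i,t}\,x^tW_i,\qquad
Q=\sum_{i,t}b_{i,t}\,x^tW_i,\qquad
xP=\sum_{i,t}a_{i,t-1}\,x^tW_i.
\]
By Lemma~\ref{lem:mix}, the first lexicographic condition gives $P\lr Q$, and
the second gives $Q\lr xP$. Thus $P\ls Q$, by Lemma~\ref{lem:dict}(ii).
\end{proof}

The other two convolution theorems of \cite{GMTW} have separate proofs there,
one by a comparison of arrays and one by a succession of partial derivatives.
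The lemmas above give both.

\begin{cor}[{\cite[Theorems~2.4 and~2.8]{GMTW}}]\label{cor:sync}
Let $A,B,C,D$ be log-concave sequences without internal zeros.
\begin{itemize}
\item[(i)] If $A\sim B$, then $AC\sim BC$.
\item[(ii)] If $A\ls B$ and $C\ls D$, then $AD\sim BC$.
\end{itemize}
\end{cor}

\begin{proof}
Lemma~\ref{lem:mix}, for the chain $C\lr xC\lr x^2C\lr\cdots$, shows that
multiplication by $C$ preserves $\lr$. So (i) follows from
Lemma~\ref{lem:dict}(i). In (ii), if one product is zero, the claim is that
the other is synchronized with itself, which is a case of (i). Otherwise,
multiply $A\lr B\lr xA$ by $D$, and multiply $C\lr D\lr xC$ by $B$. This gives
$U\lr BD\lr xV$ for all $U,V\in\{AD,BC\}$. Now apply Lemmas~\ref{lem:trans}
and~\ref{lem:dict}(i).
\end{proof}

\subsection{Zero terms}\label{sec:zero}

The paper \cite{GMTW} excludes internal zeros by a blanket assumption, and it
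accepts every comparison involving $0/0$. We have made three points explicit.
In each case the theorem is false under the more permissive reading.

\begin{rem}[Separated supports]\label{rem:gap}
In the relation $A\ls B$ we apply the blanket assumption to $A+B$ as well.
Otherwise $W_1=1$ and $W_2=x^3$ would qualify, and $A_i=B_i=1+x+x^2+x^3$ would
give $P=(1,1,1,2,1,1,1)$, which is not log-concave.

In fact the theorem fails for \emph{every} family $(W_i)$ that this
convention excludes. Let the $W_i$ be nonzero, free of internal zeros, and
subject only to the inequalities that define $\ls$. Say that two of them
\emph{touch} if their sum has no internal zero. By Lemma~\ref{lem:dict}(ii),
their lowest degrees then differ by at most $1$. So two members that touch a
third have at most one zero between their supports, and exactly one is
forbidden by \eqref{eq:sync}. Touching is therefore transitive. If some pair
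does not touch, it follows that $\sum W_i$ has internal zeros. Let $g$ be the
least length of a maximal run of them, and take all
$A_i=B_i=1+x+\cdots+x^{g-1}$. Both lexicographic conditions hold, but $P$ has
a zero term whose two neighbors are positive.
\end{rem}

\begin{rem}[Entries $0/0$]
Our lexicographic condition compares all pairs of entries, as does the first
of the two formulations in \cite{GMTW}. The second compares only neighbors.
This suffices provided that the entries $0/0$ are deleted first. If they are
not, then $n=1$, $W_1=1+x$, $A_1=1$, $B_1=x^3$ would qualify, although
$p_1q_3=1>0=p_2q_2$.
\end{rem}

\begin{rem}[A zero sum]\label{rem:zerosum}
When $P$ or $Q$ is zero, $P\ls Q$ says only that $P\lr xP$ and $Q\lr xQ$. This
can fail if all the $A_i$ vanish, or all the $B_i$, since the lexicographic
conditions are then empty. In every other case it holds. Indeed, we may assume
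that some $W_i$ is nonzero. Replace each zero $W_i$ by $\varepsilon$ times the
last nonzero member before it, or the first one after it if there is none
before. The hypotheses persist and both sums become nonzero. Apply
Theorem~\ref{thm:main}, and let $\varepsilon\to0$ in $P\lr xP$ and $Q\lr xQ$.
\end{rem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Partial Genus Distributions of Chains}\label{sec:genus}

Graphs are connected, and an \mdef{embedding} is a cellular embedding in an
oriented surface, specified by a rotation system. A \mdef{root} is a
$2$-valent vertex, or an edge joining two $2$-valent vertices. The
face-boundary walks pass through a root twice. The root has type $d$ if the
two passages belong to different walks, and type $s$ otherwise. For a rooted
graph $(G,y)$, let $D_G$ and $S_G$ count the embeddings of the two types, each
with weight $x^{\text{genus}}$. The \mdef{genus distribution} is $D_G+S_G$.
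The genera of the embeddings of a graph form an interval \cite{Du}, so the
convention of Remark~\ref{rem:gap} adds nothing to a hypothesis $D_G\ls S_G$.

For a graph $(H,u,v)$ with two disjoint roots, the polynomials $DD$, $DS$,
$SD$, $SS$ count embeddings by the types of $u$ and $v$, in that order. They
are refined as in \cite{GKP,GMTW}. The superscripts $0$, $\prime$,
$\prime\prime$ mean that zero, one, or two walks visit both roots. When a
single walk contains all four passages, the embedding is counted by $SS^1$ or
$SS^2$ according as their cyclic order is $uuvv$ or $uvuv$. Put
\begin{equation}\label{eq:AB}
\begin{aligned}
A_1&=x(DD^0+DD')+SD+SS^2, &\qquad A_2&=DD+SD,\\
B_1&=x(DD''+DS)+SS^0+SS^1, &\qquad B_2&=DS+SS.
\end{aligned}
\end{equation}

\subsection{Amalgamation at vertex-roots and edge-roots}

The following recursions come from the work of Gross, Khan, and Poshni
\cite{GKP,PKG}. We derive them by their method of recombining strands.

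\begin{prop}\label{prop:rec}
Let $(X,v)$ be formed from $(G,y)$ and $(H,u,v)$ by identifying $y$ with $u$.
Let $c=4$ if these two roots are vertices, and $c=2$ if they are edges. With
$W_1=2D_G$ and $W_2=cD_G+(c+2)S_G$, we have
\begin{equation}\label{eq:rec}
D_X=W_1A_1+W_2A_2,\qquad S_X=W_1B_1+W_2B_2.
\end{equation}
\end{prop}

\begin{proof}
First let $y$ and $u$ be vertices. A pair of embeddings of $G$ and $H$ extends
to six embeddings of $X$, one for each rotation at the merged vertex. In four
of them the edge-ends of $G$ and $H$ do not alternate. Then one walk of $G$
merges with one walk of $H$, the genera add, and $v$ keeps its type.

For the two alternating rotations, cut the walks at $y$ and $u$, obtaining two
strands in each graph. A strand that leaves a root of type $d$ returns by the
other edge-end, and one that leaves a root of type $s$ returns by the same
edge-end. Rejoining the four strands and using Euler's formula gives the
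following table.
\[
\begin{array}{l|cccc}
\text{types of $y$ and $u$} & s,d & s,s & d,s & d,d\\ \hline
\text{walks before and after} & 3\to2 & 2\to1 & 3\to2 & 4\to1\\
\text{the two strands of $H$ end up} & \text{apart} & \text{together}
  & \text{apart} & \text{together}\\
\text{excess over the sum of the genera} & 0&0&0&1
\end{array}
\]
So if $y$ has type $s$, the genera again add and $v$ keeps its type. If $y$
has type $d$, then the walk of $H$ through $u$ is split, or the two walks of
$H$ through $u$ are merged. This changes the type of $v$ exactly in the classes
$SS^2$ and $DD''$. Hence the alternating rotations with $y$ of type $d$
contribute $2D_GA_1$ to $D_X$ and $2D_GB_1$ to $S_X$. All other cases together
contribute $(4D_G+6S_G)A_2$ and $(4D_G+6S_G)B_2$.

If $y$ and $u$ are edges, contract the merged edge, which preserves the genus
and the type of $v$. The four choices of rotations at its ends become the two
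alternating rotations and two of the non-alternating ones. So $2D_G+4S_G$
replaces $4D_G+6S_G$.
\end{proof}

\begin{rem}
As printed, \cite[Theorem~3.1]{GMTW} lacks the term $2xD_G\cdot DS^0$ of $S_X$,
and \cite[Theorem~3.4]{GMTW} lacks the term $4S_G\cdot SD^0$ of $D_X$. For
instance, the genus distribution in \cite[Example~3.1]{GMTW} totals $54928$,
whereas the graph has $6\cdot96^2=55296$ embeddings. This is why
\eqref{eq:AB} differs slightly from the abbreviations used there. The printed
recursions also have the form \eqref{eq:rec}, so the argument below applies
equally to the sequences that they generate.
\end{rem}

\subsection{Iterative amalgamation}

Call $(H,u,v)$ \mdef{admissible} if, for the sequences \eqref{eq:AB}, the
arrays $b_{i,t}/a_{i,t}$ and $a_{i,t-1}/b_{i,t}$ are lexicographic, and
neither $A_1+A_2$ nor $B_1+B_2$ is zero. The last clause only excludes the case
in which the lexicographic conditions are empty.

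\begin{thm}[{cf.\ \cite[Corollaries~3.3 and~3.6]{GMTW}}]\label{thm:chain}
Let $(G,y)$ satisfy $D_G\ls S_G$. Let $X$ be obtained from $G$ by successive
vertex- or edge-amalgamations with admissible doubly rooted graphs. Then
$D_X\ls S_X$, and $D_X$, $S_X$, and the genus distribution of $X$ are
log-concave.
\end{thm}

\begin{proof}
By induction it suffices to treat one amalgamation. If $D_G$ and $S_G$ are
nonzero, each lies between $D_G$ and $xD_G$ in the order $\lr$, by
Lemma~\ref{lem:dict}. Hence so does $W_2$, and $W_1\ls W_2$. If one of them is
zero, then $W_1$ and $W_2$ are multiples of the other, and again $W_1\ls W_2$.
Theorem~\ref{thm:main} and Remark~\ref{rem:zerosum}, applied to
\eqref{eq:rec}, give $D_X\ls S_X$. The sum $D_X+S_X$ is log-concave by
Lemma~\ref{lem:dict}(i).
\end{proof}

\begin{example}
For the four doubly rooted graphs in \cite[Section~3]{GMTW}, the partial
distributions tabulated there give the following values of \eqref{eq:AB}.
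\[
\begin{array}{l|c|l|l}
H & i & A_i & B_i\\ \hline
\text{$4$-wheel} &1& (0,16,32) & (0,0,48)\\
 &2& (2,44) & (0,14,36)\\ \hline
ML_4 &1& (0,8,96) & (0,0,56,96)\\
 &2& (0,48,96) & (0,8,104)\\ \hline
K_4 &1& (0,8) & (0,0,8)\\
 &2& (2,8) & (0,6)\\ \hline
circ(7{:}1,2) &1& (0,0,3186,72360,82944) & (0,0,0,14634,106812)\\
 &2& (0,492,25642,120960) & (0,0,2694,61352,68796)
\end{array}
\]
For the $4$-wheel, the two lexicographic conditions read
\[
\frac02\le\frac0{16}\le\frac{14}{44}\le\frac{48}{32}\le\frac{36}0
\qquad\text{and}\qquad
\frac2{14}\le\frac{16}{48}\le\frac{44}{36}\le\frac{32}0 .
\]
The same inspection shows that the other three graphs are admissible. So
Theorem~\ref{thm:chain} covers all the families of chains considered in
\cite{GMTW}.
\end{example}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conclusions}

Log-concavity, synchronicity, and ratio-dominance are all comparisons between
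sequences and their shifts in the likelihood ratio order. In these terms each
hypothesis of the theorem of Gross, Mansour, Tucker, and Wang has one task.
The condition on the $W_i$ supplies a chain, the first lexicographic condition
gives $P\lr Q$, and the second gives $Q\lr xP$.

For graphs, a single notion of admissibility serves both kinds of
amalgamation. It is at present verified by computing the partial genus
distributions, and it would be useful to have a structural condition on
$(H,u,v)$ that implies it.

\end{document}
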